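# A short proof of Gifford's similarity theorem for algebras of compact operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gifford proved that a closed algebra of compact operators on a Hilbert space has the complete reduction property if and only if it is similar to a C\*-algebra. We give a short, self-contained proof that uses no invariant subspace theorem, no fixed point theorem and no central decomposition. The main new step is to minimize the norm of one compact operator over the embedded copies of a module. The similarity obtained has condition number at most $4K^2$, where $K$ is a projection constant.

## 1. Introduction

Let $H\neq0$ be a complex Hilbert space of any dimension, and let $A\subseteq B(H)$ be a subalgebra. We do not assume that $A$ is unital or acts nondegenerately. It acts diagonally on $H^{(n)}=H\oplus\dots\oplus H$ and on $H^{(\infty)}=H\oplus H\oplus\cdots$.

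The algebra $A$ has the **complete reduction property** if every closed invariant subspace of $H^{(\infty)}$ has a closed invariant topological complement. Equivalently, each such subspace is the range of a *module projection*, that is, a bounded idempotent commuting with $A$. A number $K\ge1$ is a **projection constant** if these projections can all be chosen with norm at most $K$.

**Theorem.** *A norm-closed algebra $A$ of compact operators on $H$ has the complete reduction property if and only if $GAG^{-1}$ is a C\*-algebra for some invertible $G\in B(H)$. In that case a projection constant exists, and for any projection constant $K$ one can choose $G$ with*
$$\|G\|\,\|G^{-1}\|\le 4K^2 .$$

### Previous results

The equivalence is due to Gifford ([5, Theorem 4.3.13], published in [6]). It applies to all amenable algebras of compact operators [5, Proposition 2.3.2]. Earlier, Willis [10] had treated singly generated amenable algebras of compact operators, and Bekes [1] had treated reductive ones. Rosenoer [9] had studied complemented invariant subspace lattices of algebras containing compact operators.

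Without compactness, abelian amenable operator algebras are similar to C\*-algebras (Marcoux and Popov [8]), but general amenable ones need not be (Choi, Farah and Ozawa [2]).

The only earlier proof of the equivalence that I know is Gifford's. It passes through twelve preparatory statements in [5, §4.3], which rest on:

- Lomonosov's lemma, whose usual proof uses Schauder's fixed point theorem;
- Ringrose's theorem on nests and Shul'man's quasinilpotence theorem;
- a theory of the central idempotents of $A''$, together with Dixmier's unitarization theorem;
- the structure theory of C\*-algebras of compact operators.

Gifford obtains the bound $128K^2$ when $A''$ has no proper central idempotents [5, Lemma 4.3.11]. Clouâtre and Marcoux [3, §2] tracked the constants through his whole proof for finite-dimensional $H$. Their bound is
$$128\,(1+\kappa(1))^2\,(1+2\kappa(1))\,\kappa(1+2\kappa(1))^2,$$
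where $\kappa(t)$ bounds the projections needed in all representations of norm at most $t$. The Theorem gives $4\kappa(1)^2$.

### What is new

The proof below uses none of the results in the list above. Two arguments replace them.

1. An extremal argument (Lemma 3) produces a submodule whose endomorphisms are all scalar. This replaces the theorems of Lomonosov, Ringrose and Shul'man.
2. A single weak limit (Section 4) constructs the new inner product on all of $H$. This replaces the central decomposition and the analysis of multiplicities, and it gives the bound $4K^2$ in general.

Section 2 reproves the elementary ingredients that we keep from [5]. Lemma 1 is a seminorm version of the graph argument in [5, Lemmas 2.4.3 and 4.3.11]. Gifford adapted that argument from the proof of the Lindenstrauss–Tzafriri complemented subspaces theorem [7]. Lemma 2 is von Neumann's bicommutant argument, as in [5, §3.1].

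We use only basic functional analysis, including weak compactness and the Hahn–Banach theorem, and the following standard facts.

- A compact operator on a Hilbert space attains its norm and is weak-to-norm continuous on bounded sets. It is not bounded below on any infinite-dimensional subspace.
- The bounded functionals on the compact operators, like the $\sigma$-weakly continuous functionals on $B(H)$, have the form $c\mapsto\langle c\xi,\eta\rangle$ with $\xi,\eta\in H^{(\infty)}$.

## 2. Consequences of complementation

In Sections 2 and 3, $A\subseteq B(H)$ is any algebra with the complete reduction property.

A **module** is a closed invariant subspace of some $H^{(n)}$ with $n$ finite. Finite external orthogonal direct sums of modules are again modules. We write $a_X$ for the action of $a\in A$ on a module $X$, and $a_X^*$ for its adjoint on $X$. A **module map** is a bounded linear map intertwining the actions, and an isomorphism is an invertible module map. The algebra of module maps $X\to X$ is $\operatorname{End}(X)$. As in representation theory, a **brick** is a nonzero module $V$ with $\operatorname{End}(V)=\mathbb C1$.

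**A projection constant exists.** Otherwise, for each $n$ there is a closed invariant subspace $W_n\subseteq H^{(\infty)}$ onto which every module projection has norm greater than $n$. Since $(H^{(\infty)})^{(\infty)}\cong H^{(\infty)}$, there is a module projection $P$ onto $\bigoplus_nW_n$. Its $n$th diagonal block is a module projection onto $W_n$. Hence $\|P\|>n$ for all $n$, which is impossible.

Fix a projection constant $K$. By restriction, every submodule of a module $X$ is the range of a module projection on $X$ of norm at most $K$.

**The graph identity.** For every module map $T:X\to Y$ and every $t>0$, there are module maps $U:X\to X$ and $R:Y\to X$ with
$$1_X=U+tRT,\qquad \|R\|\le K,\qquad \|TU\|\le K/t. \tag{1}$$
To see this, take a module projection $P$ of $X\oplus Y$ onto the graph of $tT$, with $\|P\|\le K$. Write $P(x,y)=(z,tTz)$, where $z=Ux+Ry$. Evaluating $P$ at $(x,tTx)$, $(0,y)$ and $(x,0)$ gives the three assertions.

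If $T\ne0$ and $t>K/\|T\|$, then $tTRT=T-TU\neq0$. When $X$ and $Y$ are bricks, $RT$ and $TR$ are therefore nonzero scalars. Thus
$$\text{every nonzero module map between bricks is an isomorphism.} \tag{2}$$

**Lemma 1.** *Let $T:X\to Y$ be a module map. Let $q$ be a seminorm on $X$ with $q(x)\le\|x\|$ and $q(x)\le\|Tx\|$ for all $x$. Then for every $C>4K^2$ there are an integer $n$ and a module map $S:X\to Y^{(n)}$ such that*
$$q(x)\le\|Sx\|\le C\|x\|\qquad(x\in X).$$

*Proof.* We may assume $T\neq0$. Apply (1) with $t=\|T\|^{-1/2}$, and define a module map $T':X\to Y\oplus Y$ by $T'x=\sqrt2\,(TUx,\;tKTx)$. Then
$$q(x)\le q(Ux)+q(tRTx)\le\|TUx\|+tK\|Tx\|\le\|T'x\|,$$
and
$$\|T'\|^2\le 2K^2\bigl(t^{-2}+t^2\|T\|^2\bigr)=4K^2\|T\|.$$
So $T'$ satisfies the hypothesis again, and $\|T'\|/(4K^2)\le\bigl(\|T\|/(4K^2)\bigr)^{1/2}$. After finitely many repetitions the norm is at most $C$. ∎

**Lemma 2.** *Suppose $b\in B(H)$ commutes with $\operatorname{End}(H)$ and vanishes on $N=\{x\in H:Ax=0\}$. Then $b$ lies in the $\sigma$-weak closure of $A$. If $b$ and all elements of $A$ are compact, then $b$ lies in the norm closure of $A$.*

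*Proof.* Let $\xi\in H^{(\infty)}$, and let $P$ be a module projection onto $\overline{A\xi}$. The matrix entries of $P$ lie in $\operatorname{End}(H)$, so $P$ commutes with the diagonal action of $b$. Since $A(1-P)\xi=(1-P)A\xi=0$, the coordinates of $(1-P)\xi$ lie in $N$. Hence
$$b\xi=bP\xi=Pb\xi\in\overline{A\xi}.$$
Every functional $c\mapsto\langle c\xi,\eta\rangle$ that vanishes on $A$ therefore vanishes at $b$. Both assertions follow from the Hahn–Banach theorem. ∎

## 3. The extremal argument

If $A$ is self-adjoint and $a\in A$ is compact and nonzero, the vectors at which $a$ attains its norm form a finite-dimensional subspace invariant under the commutant. We recover such a subspace without self-adjointness by first making the norm of $a$ as small as possible. Norming vectors play a related role in proofs of Arveson's boundary theorem; see [4].

**Lemma 3.** *If some $a\in A$ acts on a module $X$ as a nonzero compact operator, then $X$ contains a brick.*

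*Proof.* **Step 1: minimize the norm of $a$.** Call a module map $S:X\to X^{(k)}$, for any finite $k$, an *embedding* if it is bounded below. Put
$$\nu(S)=\|a_{SX}\|=\max_{x\neq0}\frac{\|Sax\|}{\|Sx\|},\qquad m=\inf_S\nu(S).$$
The maximum is attained because $a_{SX}$ is compact.

Fix $C>4K^2$. Given an embedding $S$, apply Lemma 1 to a large multiple of $S$, with $Y=SX$ and $q=\|\cdot\|$. The resulting embedding has its range in a direct sum of copies of $SX$, so $\nu$ does not increase. Hence there are embeddings $S_n$ with
$$\|x\|\le\|S_nx\|\le C\|x\|\quad(x\in X),\qquad \nu_n:=\nu(S_n)\to m .$$
Since $\|ax\|\le\|S_nax\|\le C\nu_n\|x\|$, we have $m\ge\|a_X\|/C>0$.

**Step 2: a finite-dimensional space of limits.** The Hermitian quadratic forms
$$Q_n(x)=\nu_n^2\|S_nx\|^2-\|S_nax\|^2$$
are nonnegative, so each $Q_n^{1/2}$ is a seminorm. In the rest of this proof, limits are taken along a fixed free ultrafilter on $\mathbb N$. In particular, every bounded sequence in $X$ has a weak limit.

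Call a bounded sequence $(x_n)$ *extremal* if $\lim Q_n(x_n)=0$. The extremal sequences form a vector space, so their weak limits form a linear subspace $E\subseteq X$. If $(x_n)$ is extremal with weak limit $x$, then $ax_n\to ax$ in norm, and
$$m\|x\|\le m\lim\|x_n\|\le\lim\nu_n\|S_nx_n\|=\lim\|S_nax_n\|\le C\|ax\|. \tag{3}$$
Thus the compact operator $a_X$ is bounded below on $E$, and $\dim E<\infty$.

**Step 3: an invariant subspace for $\operatorname{End}(X)$.** Let $T_1,\dots,T_r\in\operatorname{End}(X)$, with $T_1=1$. The map $x\mapsto(S_nT_1x,\dots,S_nT_rx)$ is an embedding, so its value of $\nu$ is at least $m$. Since $a$ commutes with each $T_j$, there is a unit vector $x_n$ with
$$\sum_j\|S_naT_jx_n\|^2\ge m^2\sum_j\|S_nT_jx_n\|^2 .$$
It follows that
$$\sum_jQ_n(T_jx_n)\le(\nu_n^2-m^2)\,C^2\sum_j\|T_j\|^2\longrightarrow0 .$$
Each term on the left is nonnegative, so each sequence $(T_jx_n)_n$ is extremal. The weak limit $x$ of $(x_n)$ therefore satisfies $T_jx\in E$ for all $j$. Moreover $x\ne0$, because (3) gives $m\le C\|ax\|$.

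We have shown that any finitely many of the subspaces $\{x\in E:Tx\in E\}$, for $T\in\operatorname{End}(X)$, have nonzero intersection. As $\dim E<\infty$, their full intersection
$$F=\{x\in E:\ Tx\in E\text{ for all }T\in\operatorname{End}(X)\}$$
is nonzero. It is finite-dimensional, and it is invariant under $\operatorname{End}(X)$ because $\operatorname{End}(X)$ is closed under products.

**Step 4: the brick.** Write $[x]$ for the smallest submodule containing $x$. Choose $0\ne x\in F$ with $\dim([x]\cap F)$ minimal, and put $V=[x]$.

Let $T\in\operatorname{End}(V)$. Composing with a module projection onto $V$ extends $T$ to an element of $\operatorname{End}(X)$. So $T$ preserves $V\cap F$ and has an eigenvector $y$ there, say $Ty=\lambda y$. By minimality $[y]\cap F=V\cap F$, so $x\in[y]$. Hence $V=[y]\subseteq\ker(T-\lambda)$, and $T$ is scalar. ∎

## 4. Proof of the Theorem

If $GAG^{-1}$ is self-adjoint, its closed invariant subspaces in $H^{(\infty)}$ have invariant orthogonal complements. Applying $G^{-1}$ in each coordinate shows that $A$ has the complete reduction property.

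Conversely, suppose that $A$ has the complete reduction property, with projection constant $K$. Then
$$\text{every nonzero submodule of $H$ contains a brick.} \tag{4}$$
Indeed, if $A$ annihilates the submodule, any line in it is a brick. Otherwise Lemma 3 applies.

**The model modules.** Let $\mathcal V$ contain one representative of each isomorphism class of bricks in $H$. Let $\mathcal Y$ consist of the finite external orthogonal direct sums of members of $\mathcal V$, with repetitions allowed.

Let $Z:V\to Y$ be a module map, with $V\in\mathcal V$ and $Y\in\mathcal Y$. By (2), each coordinate of $Z$ is zero or a scalar multiple of $1_V$. Therefore
$$a_Y^*Z=Za_V^*\qquad(a\in A). \tag{5}$$

Property (4) has two immediate consequences.

(a) *The ranges of the module maps $J:V\to H$, for $V\in\mathcal V$, span a dense subspace of $H$.* Otherwise an invariant complement of their closed span would contain a brick. But every brick in $H$ is such a range.

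(b) *The module maps $T:H\to Y$, for $Y\in\mathcal Y$, have zero common kernel.* Otherwise this kernel would contain a brick $W$. But a module projection onto $W$, followed by an isomorphism onto a member of $\mathcal V$, does not vanish on $W$.

**The inner product.** For the maps $T$ in (b), the spaces $\operatorname{ran}T^*$ form an upward directed family, since $\mathcal Y$ is closed under direct sums. Their union $H_0$ is a linear subspace, and it is dense by (b).

Let $L\subseteq H_0$ be a finite-dimensional subspace, with orthogonal projection $P_L$. For a single suitable $T$, the space $L$ has an orthonormal basis $T^*y_1,\dots,T^*y_d$. Thus
$$\|P_Lx\|^2=\sum_i|\langle Tx,y_i\rangle|^2\le\|Tx\|^2\sum_i\|y_i\|^2 .$$
Apply Lemma 1 to a large multiple of $T$, with $q(x)=\|P_Lx\|$. For each $\varepsilon\in(0,1)$ we obtain a module map $S=S_{L,\varepsilon}$ from $H$ into a member of $\mathcal Y$, with
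$$P_L\le S^*S\le(4K^2+\varepsilon)^2 .$$
Let $D$ be a weak operator cluster point of the bounded net $S_{L,\varepsilon}^*S_{L,\varepsilon}$, as $L$ increases and $\varepsilon\to0$. Since $H_0$ is dense,
$$1\le D\le(4K^2)^2 .$$

**The adjoint.** Fix $a\in A$ and put $b=D^{-1}a^*D$. We show that $b\in A$.

Let $J:V\to H$ be a module map with $V\in\mathcal V$. For each of the maps $S:H\to Y$ just constructed, (5) applied to $Z=SJ$ gives
$$a^*S^*SJ=S^*a_Y^*SJ=S^*SJa_V^* .$$
Passing to the cluster point yields $a^*DJ=DJa_V^*$, that is,
$$bJ=Ja_V^* . \tag{6}$$

If $T\in\operatorname{End}(H)$, then (6) applies to $TJ$ as well as to $J$. So $bTJ=TJa_V^*=TbJ$, and $bT=Tb$ by (a).

If $x\neq0$ and $Ax=0$, then $\mathbb Cx$ is a brick. Take an isomorphism $J$ from some $V\in\mathcal V$ onto $\mathbb Cx$. Then $a_V=0$, and (6) gives $bx=0$.

Since $b$ is compact, Lemma 2 shows that $b\in A$.

Finally put $G=D^{1/2}$. For every $a\in A$,
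$$(GaG^{-1})^*=G^{-1}a^*G=GbG^{-1}\in GAG^{-1}.$$
Thus the norm-closed algebra $GAG^{-1}$ is self-adjoint, and $\|G\|\,\|G^{-1}\|\le4K^2$. ∎

## 5. Two by-products

The same proof covers two classes of $\sigma$-weakly closed algebras. Apart from the bound, case (i) below is the similarity assertion of [5, Theorem 4.3.14]. Case (ii) was proved by Clouâtre and Marcoux [3] under the assumption that invariant subspaces are complemented in every Hilbert space representation of $A$.

**Corollary.** *Let $A\subseteq B(H)$ be a $\sigma$-weakly closed algebra with the complete reduction property and projection constant $K$. Suppose that either*

*(i) the ranges of the compact operators in $A$ span a dense subspace of $H$, or*

*(ii) $H$ is an orthogonal direct sum of finite-dimensional invariant subspaces $H_\lambda$.*

*Then $GAG^{-1}$ is self-adjoint for some invertible $G$ with $\|G\|\,\|G^{-1}\|\le4K^2$.*

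*Proof.* Section 4 used compactness only to obtain (4) and to apply the second assertion of Lemma 2. Here the first assertion of Lemma 2 suffices, so we need only check (4). Let $X$ be a nonzero submodule of $H$.

(i) Let $P$ be a module projection onto $X$. If every compact $a\in A$ vanished on $X$, then $Pa=aP=0$ for all such $a$, which would force $P=0$. So Lemma 3 applies to $X$.

(ii) Some coordinate map $T:X\to H_\lambda$ is nonzero. As noted after (1), there is a module map $R:H_\lambda\to X$ with $TRT\neq0$. Hence $X$ contains a nonzero finite-dimensional submodule. One of least dimension is a brick, because every eigenspace of an endomorphism is a submodule. ∎

## References

[1] R. A. Bekes, *Reductive algebras of compact operators*, Proc. Amer. Math. Soc. **48** (1975), 365–370.

[2] Y. Choi, I. Farah and N. Ozawa, *A nonseparable amenable operator algebra which is not isomorphic to a C\*-algebra*, Forum Math. Sigma **2** (2014), e2.

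[3] R. Clouâtre and L. W. Marcoux, *Residual finite dimensionality and representations of amenable operator algebras*, arXiv:1612.01050.

[4] K. R. Davidson, *A proof of the boundary theorem*, Proc. Amer. Math. Soc. **82** (1981), 48–50.

[5] J. A. Gifford, *Operator algebras with a reduction property*, Ph.D. thesis, Australian National University, 1997; arXiv:1311.3822.

[6] J. A. Gifford, *Operator algebras with a reduction property*, J. Aust. Math. Soc. **80** (2006), 297–315.

[7] J. Lindenstrauss and L. Tzafriri, *On the complemented subspaces problem*, Israel J. Math. **9** (1971), 263–269.

[8] L. W. Marcoux and A. I. Popov, *Abelian, amenable operator algebras are similar to C\*-algebras*, Duke Math. J. **165** (2016), 2391–2406; arXiv:1311.2982.

[9] S. Rosenoer, *Completely reducible algebras containing compact operators*, J. Operator Theory **29** (1993), 269–285.

[10] G. A. Willis, *When the algebra generated by an operator is amenable*, J. Operator Theory **34** (1995), 239–249.
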